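\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prp}[Def]{Proposition}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Corollary}[Def]{Corollary}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\End}{End}

\title{Einstein-Dirac Space-Times with Arbitrarily Prescribed Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

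\begin{abstract}
We study gravity coupled to classical Dirac wave functions of a fixed mass~$m>0$, without any symmetry.
It is proven that on every compact subset of a globally hyperbolic space-time with non-compact Cauchy
surfaces, the given metric solves the Einstein-Dirac equations exactly, for a suitable square-summable
sequence of smooth wave functions. The same is true in a closed universe as long as particle horizons exist.
In the non-compact case, a condition on the domains of dependence gives an exact solution for all future times.
On compact sets, the metric is also a smooth limit of solutions with a finite number of particles.
As examples we obtain cosmologies with arbitrary scale function, future complete space-times
containing trapped surfaces, and traversable wormholes.
\end{abstract}

\tableofcontents

\section{Introduction}
Dirac wave functions need not satisfy the energy conditions. Therefore the theorems on singularities
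and on topological censorship do not apply to the Einstein-Dirac (ED) equations, and one would like to know what
happens instead. This question has mostly been approached through examples.
Finster, Smoller and Yau~\cite{FSY} found static particle-like solutions.
Finster and Hainzl~\cite{FH} proved that in a closed, homogeneous and isotropic universe, the oscillations of
one filled shell of fermions can stop a contraction, and that there are time-periodic solutions.
Later, wormhole solutions of the Einstein-Dirac-Maxwell equations were proposed in~\cite{BKR, KZ}; their validity,
traversability and physical meaning are disputed in~\cite{DSWW, kain, weinbaum}.
Without symmetry, there is a local theory~\cite{MN}, and Minkowski space is known to be stable~\cite{LMZ}.
The general problem behind these works is to determine {\em{which space-times Dirac matter can support}}.
We address it in the setting where the number of wave functions is not fixed in advance.
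The answer is that, as long as particle horizons exist, it can support all of them.

More specifically, let~$M = \R \times \Sigma$ be a smooth, connected, four-dimensional spin manifold
with a Lorentzian metric~$g$ of signature~$(+,-,-,-)$. We assume that the $t$-lines are timelike
and that the slices~$\Sigma_t = \{t\} \times \Sigma$ are spacelike Cauchy surfaces. Every globally hyperbolic
space-time has this form~\cite{BS}. We fix a mass~$m>0$ and a gravitational constant~$\kappa>0$.
The ED equations are
\beq \label{ED}
G_{ab} = 8 \pi \kappa \sum_j T_{ab}[\Psi_j] \:, \qquad (\D - m)\, \Psi_j = 0 \:,
\eeq
where~$G$ is the Einstein tensor and~$T[\Psi]$ the usual energy-momentum tensor (see~\eqref{Tdef}).
We call a sequence of smooth sections {\em{summable}} if
\[ \sum_j \|\Psi_j\|_{C^k(K)}^2 < \infty \qquad \text{for all~$k$ and all compact~$K$ in their domain}\:. \]
Then the series in~\eqref{ED} converges with all derivatives, and every bounded region
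contains a finite amount of matter. Our main results are the following.

\begin{Thm}[{\bf{Prescribing the metric}}] \label{Thmlocal}
Let~$K \subset \{t>0\}$ be compact. If~$\Sigma$ is compact, assume that every point of~$K$ has
a particle horizon, i.e.
\beq \label{horizon}
\Sigma_0 \not\subset J^-(x) \qquad \text{for all~$x \in K$}\:.
\eeq
Then there is a summable sequence~$(\Psi_j)$ of solutions of the Dirac equation on~$\{t>0\}$ such that
$(g, (\Psi_j))$ solves the ED equations in a neighborhood of~$K$.
\end{Thm}

\begin{Thm}[{\bf{Prescribing the metric for all future times}}] \label{Thmglobal}
Assume that~$\Sigma$ is non-compact, and that every compact subset of~$\Sigma_0$ has a compact future domain of dependence.
Then there is a summable sequence~$(\Psi_j)$ such that~$(g, (\Psi_j))$ solves the ED equations on all of~$\{t>0\}$.
\end{Thm}

\begin{Thm}[{\bf{Finitely many particles}}] \label{Thmfinite}
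Let~$K$ be as in Theorem~\ref{Thmlocal}. For every~$k$ and every~$\delta>0$ there are a number~$N$ and a smooth solution
$(\tilde{g}, \Psi_1, \ldots, \Psi_N)$ of the ED equations in a neighborhood of~$K$ with
\[ \| \tilde{g} - g \|_{C^k(K)} < \delta \:. \]
If~$g$ is Ricci flat for small~$|t|$, this solution can be chosen to evolve from data on~$\Sigma_0$
which consist of the first and second fundamental forms of~$g$ and of compactly supported wave functions whose total
energy-momentum tensor vanishes on~$\Sigma_0$.
\end{Thm} \noindent
No symmetry, smallness or analyticity is assumed, and conjugate points are allowed.
The theorems show that the bounce of~\cite{FH} is one instance of a general phenomenon.
Thus no singularity theorem can hold for the system~\eqref{ED} on the basis of the geometry of a compact region alone,
at least in the class of Theorem~\ref{Thmglobal}. Here are some concrete consequences.

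\begin{Corollary}[{\bf{Examples}}] \label{Corex}
Each of the following metrics solves~\eqref{ED} exactly for a summable sequence of wave functions.
\begin{itemize}
\item[(a)] The closed Robertson-Walker metric for~$0<t<t_*$, with any smooth scale function~$R>0$ on~$[0,t_*]$
such that~$\int_0^{t_*} dt/R < \pi$. Likewise the flat and open metrics for all~$t>0$, with any
smooth~$R>0$ on~$[0, \infty)$ such that~$\int_0^\infty dt/R = \infty$.
\item[(b)] A metric on~$(0, \infty) \times \R^3$ which is Minkowskian outside a compact set, contains closed trapped
surfaces, and is future causally geodesically complete.
\item[(c)] The traversable wormhole~$dt^2 - dr^2 - (1+r^2)\, g_{S^2}$ on~$(0, \infty) \times \R \times S^2$.
\end{itemize}
On compact sets, each of them is a smooth limit of solutions with finitely many particles.
In case~{\rm{(b)}}, these solutions can be chosen to have exactly flat initial geometry.
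\end{Corollary}

We point out that the wave functions are classical fields, and that no restriction on the sign of their frequency is imposed.
The limitations of our results are discussed in Section~\ref{secdiscuss}.

The closest analog known to us is the reverse Burnett conjecture, which asks which metrics are limits of
vacuum solutions (see~\cite{HL, touati}). There the convergence is weak, and the limits are expected to solve the Einstein-Vlasov
equations. Here the convergence is smooth, and the limits satisfy no field equation.
Our proof uses progressing waves with a variable time delay. This tool comes from inverse problems
for time-dependent wave operators; see Krishnan, Rakesh and Senapati~\cite{KRS1, KRS2},
Oksanen, Rakesh and Salo~\cite{ORS1, ORS2}, and also~\cite{FO}. Those works concern uniqueness and stability.
We need a surjectivity statement on an arbitrary background, and we obtain it by using only those wave fronts which arrive first.
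We also use the second order form of the Dirac equation~\cite{FG}, and a deformation of the metric in the past
in the spirit of~\cite{FNW}.

In Section~\ref{sec2} we express the energy-momentum tensor through the moments of a two-point kernel.
Section~\ref{sec3} explains the mechanism. The core of the paper is Section~\ref{sec4}, where the second moment
is prescribed. Theorems~\ref{Thmlocal} and~\ref{Thmglobal} are proved in Section~\ref{sec5}, and
Theorem~\ref{Thmfinite} in Section~\ref{sec6}. Section~\ref{sec7} contains the examples and a discussion.
Two technical points are deferred to the appendices.

\section{The Model} \label{sec2}
We denote the Dirac matrices by~$\gamma^a$, the spin connection by~$\nabla$ and the Dirac operator by~$\D = i \gamma^a \nabla_a$,
and we set~$\Box = \nabla^a \nabla_a$. The indefinite inner product on the spinors
is~$\la \Psi, \Psi' \ra = \overline{\Psi} \Psi'$. The energy-momentum tensor is
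\beq \label{Tdef}
T_{ab}[\Psi] = \re\, \la \Psi, i \gamma_{(a} \nabla_{b)} \Psi \ra \:.
\eeq
For a solution of the Dirac equation it is divergence free and has the trace~$m \la \Psi, \Psi \ra$.
The associated symmetric real bilinear form is
\beq \label{Tbil}
T_{ab}(\Psi', \Psi) = \re \Big( i\, \la \Psi', \gamma_{(a} \nabla_{b)} \Psi \ra
- \frac{i}{2}\, \nabla_{(a} \la \Psi', \gamma_{b)} \Psi \ra \Big) \:.
\eeq
In an orthonormal frame and in the Dirac representation, charge conjugation is~$\Psi^c = \gamma^2 \Psi^*$,
where the star is complex conjugation. It commutes with~$\nabla$ and with~$i \gamma^a$, and
$\la \Psi^c, \Psi'^c \ra = -\la \Psi, \Psi' \ra^*$. Hence it maps solutions to solutions, and, as is well known
for commuting spinors,~$T[\Psi^c] = -T[\Psi]$. It follows that
\beq \label{polar}
T(\Psi', \Psi) = T \Big[ \frac{\Psi' + \Psi}{2} \Big] + T \Big[ \frac{(\Psi' - \Psi)^c}{2} \Big] \:.
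\eeq
Thus every interference term is the energy-momentum tensor of two wave functions.

We use freely that normally hyperbolic equations on~$M$ have a well-posed global Cauchy problem with
causal propagation, and that the same holds for symmetric hyperbolic systems whose speeds do not exceed that of light~\cite{BGP, baer}.
The solution which vanishes in the past is called the {\em{retarded}} solution.
For causality theory we refer to~\cite{oneill}. We set~$M^+ = \{t \geq 0\}$.

\subsection{The Moments of a Bisolution}
Let~$E$ and~$E'$ be the bundles of left- and right-handed spinors. They have rank two, they are null for the inner product,
and they are interchanged by~$\gamma^a$. The map~$\varphi \mapsto \overline{\varphi} = \la \varphi, .\ra$ identifies~$E'$
with the dual bundle~$E^*$. By the Lichnerowicz formula,
\[ P := m^2 - \D^2 = \Box + V \]
with a real function~$V$. We denote the operator~$\Box+V$ on~$E^*$ again by~$P$. If~$\chi$ and~$\varphi$ are sections of~$E$
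and~$E'$ with~$P \chi = 0$ and~$P \overline{\varphi} = 0$, then
\beq \label{lift}
\Psi = \chi + \frac{1}{m}\, \D \chi \qquad \text{and} \qquad \Psi' = \varphi + \frac{1}{m}\, \D \varphi
\eeq
solve the Dirac equation.

A {\em{bisolution}} is a smooth kernel~$\rho(y,x) \in E_y \otimes E_x^*$ which is annihilated by~$P$ in both variables.
Its {\em{moments}} are the $\End(E)$-valued tensors
\[ Q = \rho \,\big|_{y=x} \:, \qquad Q_a = \nabla^y_a \rho \,\big|_{y=x}\:, \qquad Q_{ab} = \nabla^y_a \nabla^y_b \rho \,\big|_{y=x} \:. \]
We write~$C[\rho]$ for the symmetric trace-free part of~$Q_{ab}$. Here ``trace-free'' and~$\tr$ refer to the
tensor indices, whereas~$\Tr$ is the trace on~$E$. The antisymmetric part of~$Q_{ab}$ is given by the curvature acting on~$Q$,
and~$g^{ab} Q_{ab} = -VQ$. Hence~$Q_{ab} - C_{ab}[\rho]$ is a pointwise linear function of~$Q$.

\begin{Lemma} \label{lemmamoments}
There is a linear expression~$\ell_b$ with smooth coefficients such that for every bisolution,
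\beq \label{momeq}
\Box Q - 2 \nabla^a Q_a = 0 \:, \qquad \Box Q_b - 2 \nabla^a C_{ab}[\rho] = \ell_b(Q, \nabla Q, Q_a) \:.
\eeq
\end{Lemma}
\begin{proof} We write~$\rho = \chi \otimes \overline{\varphi}$; the computation for a general kernel is the same. We have
\begin{align*}
\nabla^a (\nabla_a Q - 2 Q_a) &= \chi \otimes \Box \overline{\varphi} - \Box \chi \otimes \overline{\varphi} = 0 \:, \\
\nabla^a (\nabla_a Q_b - 2 Q_{ab}) &= \nabla_b \chi \otimes \Box \overline{\varphi} - \Box \nabla_b \chi \otimes \overline{\varphi}
= \big( (\nabla_b V)\, \chi - [\Box, \nabla_b] \chi \big) \otimes \overline{\varphi} \:,
\end{align*}
and the commutator is of first order.
\end{proof} \noindent
We read~\eqref{momeq} as a normally hyperbolic system for~$(Q, Q_a)$ with a source determined by~$C[\rho]$.
The advantage of this point of view is that~$C[\rho]$ is not subject to any differential constraint.

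\subsection{The Energy-Momentum Tensor}
\begin{Lemma} \label{lemmaT}
Let~$\chi_j$ and~$\overline{\varphi}_j$ be summable sequences of solutions, and define~$\Psi_j, \Psi'_j$ by~\eqref{lift}. Set
$\rho = \sum_j \chi_j \otimes \overline{\varphi}_j$ and~$\Theta = \sum_j T(\Psi'_j, \Psi_j)$. Then
\beq \label{trace}
\tr \Theta = \re \Big( 2m \Tr Q + \frac{1}{m}\, \nabla_c \Tr \big(\gamma^c \gamma^d Q_d \big) \Big) \:.
\eeq
On every open set where~$Q$ and~$Q_a$ vanish,
\beq \label{TC}
\Theta_{ab} = -\frac{2}{m}\: \re \Tr C_{ab}[\rho] \:.
\eeq
\end{Lemma}
\begin{proof} We use the identity~$\la \D \varphi, \xi \ra = \la \varphi, \D \xi \ra - i \nabla_c \la \varphi, \gamma^c \xi \ra$
and the fact that only spinors of opposite chirality have a non-zero inner product. For each summand this gives
\begin{align*}
\la \Psi', \Psi \ra &= 2 \Tr Q + m^{-2}\, \nabla_c \Tr (\gamma^c \gamma^d Q_d) \:, \\
m\, \la \Psi', \gamma_a \Psi \ra &= 2 i \Tr Q_a - i \nabla_c \Tr (\gamma^c \gamma_a Q) \:, \\
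m\, \la \Psi', \gamma_a \nabla_b \Psi \ra &= i \Tr (\gamma_a \gamma^c Q_{bc} + \gamma^c \gamma_a Q_{cb})
- i \nabla_c \Tr (\gamma^c \gamma_a Q_b) \:.
\end{align*}
These relations are linear in the moments and can be summed over~$j$. The first one yields~\eqref{trace}.
If~$Q$ and~$Q_a$ vanish, then~$Q_{ab} = C_{ab}[\rho]$ is symmetric, and the last two right sides
become~$0$ and~$2i \Tr C_{ab}[\rho]$. Substituting into~\eqref{Tbil} gives~\eqref{TC}.
\end{proof}

\section{Qualitative Analysis} \label{sec3}
This section is only meant as a guide and is not used in the proofs.
If~$\chi$ and~$\varphi$ initially have disjoint supports, the two wave functions in~\eqref{polar} have no
gravitational effect until~$\chi$ and~$\varphi$ meet. Suppose we want to produce a given tensor near a point~$p$
without changing anything at earlier times. If~$p$ has a particle horizon, there is a signal which just reaches~$p$.
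Let~$\chi$ be such a signal, with a sharp front. On the front we may prescribe~$\varphi$ freely, as characteristic data supported near~$p$.
Since nothing can overtake the front, $\varphi$ meets~$\chi$ only in the future of these data.
Superposing fronts with all arrival times, we can prescribe functions of four variables.

The fronts have tails, which produce an error. This error is given by a retarded operator and can be removed near~$p$ by a Neumann series,
provided that no derivatives are lost. We shall see that one direction of incidence controls six of the nine
components of~$C[\rho]$ without loss, and that two directions control all of them. What happens later,
for example at caustics, is irrelevant. It only contributes a smooth error at later times, which is corrected in the next step.

\section{Prescribing the Second Moment} \label{sec4}
We say that a point~$p \in M^+$ {\em{has a horizon}} if the compact set
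\[ Z_p := J^-(p) \cap \Sigma_{-1} \]
is not all of~$\Sigma_{-1}$. For compact~$\Omega \subset \Sigma_{-1}$ we set~$K_\Omega = \{ p \in M^+ : Z_p \subset \Omega \}$.
The set~$Z_p$ is the closure of~$I^-(p) \cap \Sigma_{-1}$, as one sees by projecting a causal curve along the $t$-lines.
Therefore~$K_\Omega$ is closed. We work in one of the following two situations.
\begin{itemize}
\item[(A)] $\U = I^-(K_1) \cap M^+$, where~$K_1 \subset M^+$ is a compact set of points which have a horizon.
\item[(B)] $\U = M^+$, the manifold~$\Sigma$ is non-compact, and all the sets~$K_\Omega$ are compact.
\end{itemize}
The goal of this section is the following result.

\begin{Prp} \label{prpC}
Let~$C$ be a smooth, symmetric, trace-free, $\End(E)$-valued tensor field on~$M^+$ with support in~$\{t>0\}$.
Then there are summable sequences of solutions~$\chi_j$ and~$\overline{\varphi}_j$ such that
$\rho = \sum_j \chi_j \otimes \overline{\varphi}_j$ satisfies
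\[ C[\rho] = C \quad \text{on~$\U$} \qquad \text{and} \qquad C[\rho] = 0 \quad \text{on~$M^+ \setminus J^+(\supp C)$}\:. \]
For each~$j$, the Cauchy data of~$\chi_j$ and~$\varphi_j$ on~$\Sigma_0$ have disjoint compact supports.
In case~{\rm{(A)}}, all these supports lie in one compact set.
\end{Prp}

\subsection{The First Wave Front} \label{secfront}
Let~$p$ with~$t(p)>0$ have a horizon, and let~$y_0$ be a boundary point of~$Z_p$ in~$\Sigma_{-1}$.
Then~$y_0 \in J^-(p) \setminus I^-(p)$. Hence there is an achronal null geodesic~$c$ from~$y_0$ to~$p$, which we
parametrize by~$t \in [-1, t(p)]$. Let~$q(s)$ be the $t$-line with~$q(0) = c(-3/4)$, and define
\[ u(x) = \sup \{ s \::\: q(s) \in J^-(x) \} \;\in\; [-\infty, \infty) \:. \]
Since the causal relation is closed,~$\{u \geq s\} = J^+(q(s))$. In particular,
\beq \label{monotone}
\text{$u$ is non-decreasing along future directed causal curves.}
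\eeq

\begin{Lemma} Near~$c([-1/2, t(p)])$, the function~$u$ is smooth and its gradient is null and non-zero.
Along this segment,~$u=0$ and~$\nabla u$ is tangent to~$c$.
\end{Lemma}
\begin{proof} Let~$x_0$ be a point of the segment. The geodesic~$c$ remains achronal beyond~$q(0)$, up to~$y_0$. Therefore~$x_0$
is not conjugate to~$q(0)$ along~$c$, and~$c$ is the only causal geodesic joining these two points.
For~$(s,x)$ near~$(0, x_0)$ there is thus a unique geodesic from~$q(s)$ to~$x$ close to~$c$. Its initial
vector~$w(s,x)$, with~$\exp_{q(s)} w = x$, is smooth. For~$(s,x)$ close enough to~$(0,x_0)$, no other geodesic from~$q(s)$ to~$x$ is causal,
because a limit of such causal geodesics is a causal geodesic from~$q(0)$ to~$x_0$.
Causally related points are joined by a causal geodesic. Hence~$u(x) \geq s$ if and only if~$g(w,w) \geq 0$.
By the first variation formula,~$\partial_s\, g(w,w) = -2 g(w, \dot{q}) < 0$, and the $x$-gradient of~$g(w,w)$ is twice the final
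tangent vector of the geodesic. The implicit function theorem gives the claim.
\end{proof}

We complete~$u$ to coordinates~$(u, z^1, z^2)$ on~$\Sigma_0$ centered at~$c(0)$, extend~$z^A$ ($A=1,2$) to be constant along the
integral curves of~$\nabla u$, and set~$v=t$. For small~$\eps>0$ this gives coordinates~$(u,v,z^A)$ on a tube
\[ \T = \big\{ |u|, |z| < 2 \eps, \; -\tfrac{1}{2} < t < t(p) + \eps \big\} \]
around~$c$, in which
\beq \label{guu}
g^{uu} = g^{uA} = 0 \:, \qquad g^{uv} \neq 0 \:.
\eeq
We also introduce the slab~$\mathcal{S} = \{ -\frac{1}{4} < t < t(p) + \frac{\eps}{2} \}$ and the smaller tube
$\T' = \{ |u|, |z| < \eps\} \cap \T \cap \mathcal{S}$. The operator~$L = 2 \nabla_{\nabla u} + \Box u$
differentiates only along~$\partial_v$. Since~$\nabla u$ is null, in~$\T$ we have
\begin{align}
P \big( \phi(u)\, a \big) &= \phi(u)\, P a + \phi'(u)\, L a \:, \label{P1} \\
P \int_{-\infty}^{u} F(s, .)\: ds &= \int_{-\infty}^u P F(s,.)\: ds + L \big( F(u, .) \big) \label{P2}
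\end{align}
for smooth~$\phi$, $a$ and~$F$, the latter vanishing for very negative~$s$. These formulas hold on both~$E$ and~$E^*$.
We choose a frame~$e_1, e_2$ of~$E$ over~$\T$ with~$L e_i = 0$. Let~$a_1, \ldots, a_{12}$ be the sections
\[ \zeta(u,z)\: z^\alpha\, e_i \:, \qquad |\alpha| \leq 2\:, \quad i=1,2\:, \]
where~$\zeta$ is a cutoff function which is compactly supported in the cross section of~$\T$ and equals one on~$\T'$. Then~$L a_l = 0$.
We extend~$a_l$ by zero to~$\mathcal{S}$.

\begin{Lemma}[{\bf{Incoming waves}}] \label{lemmain}
There are smooth sections~$b_l(s,y)$ on~$\R \times \mathcal{S}$ such that for every~$\phi \in C^\infty_0(\R)$,
\beq \label{chidef}
\chi_l[\phi](y) := \phi(u(y))\, a_l(y) + \int_{-\infty}^{u(y)} \phi(s)\, b_l(s,y)\: ds
\eeq
is a smooth solution of~$P \chi = 0$ on~$\mathcal{S}$, depending continuously on~$\phi$.
Moreover,~$P b_l(s,.) = 0$ on~$\T' \cap \{u \geq s\}$.
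\end{Lemma}
\begin{proof} We omit the index~$l$. In~$\T$ we solve the ODEs
\[ L b^{(0)} = -P a \:, \qquad L b^{(k+1)} = -P b^{(k)} \]
with zero data at~$t=0$. The solutions are supported in~$\supp \zeta$. By Borel's lemma there is a smooth~$\hat{b}(s,y)$,
also supported in~$\supp \zeta$, with the Taylor series~$\sum_k b^{(k)} (u-s)^k/k!$ at~$s=u(y)$.
By~\eqref{P1},~$P \hat{b}$ vanishes to infinite order at~$s=u$. Hence, denoting the Heaviside function by~$\theta$,
\[ F(s,.) := \theta(u-s)\, P \hat{b}(s,.) \]
is smooth in all variables. Let~$\eta(t)$ be a cutoff function which equals one on~$\mathcal{S}$ and is compactly supported
in the time range of~$\T$. Let~$w(s,.)$ be the retarded solution of~$P w = \eta F$ on~$M$. It is smooth in all variables,
and by~\eqref{monotone} it is supported in~$\{u \geq s\}$. We set~$b = \hat{b} - w$. Then
\[ \chi[\phi] = \Big( \phi(u)\, a + \int_{-\infty}^u \phi(s)\, \hat{b}(s,.)\: ds \Big) - \int_{-\infty}^\infty \phi(s)\, w(s,.)\: ds \:. \]
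The bracket is supported in the tube, where~$u$ is smooth. So both terms are smooth on~$\mathcal{S}$.
By~\eqref{P1} and~\eqref{P2}, the operator~$P$ maps each of them to~$\int \phi(s) F(s,.)\, ds$.
The last claim follows from~$Pb = P \hat{b} - F$.
\end{proof}

\subsection{Construction of Bisolutions} \label{secbi}
Let~$t_1 < t(p)+\eps/2$, and let~$D \subset \T' \cap \{t>0\}$ be a compact set with
\[ D = J^+(D) \cap \{t \leq t_1\} \:. \]
We denote by~$X$ the smooth sections on~$\{t \leq t_1\}$ (of any of the bundles at hand) which are supported in~$D$.
This space is preserved by taking retarded solutions, and by solving ODEs along~$\partial_v$ with zero data at~$t=0$.
On~$X$ we use the norms
\[ \|W\|_{k, \lambda} = \sum_{|\alpha| \leq k} \big\| e^{-\lambda t}\, \partial^\alpha W \big\|_{L^2(D)} \:, \qquad \lambda \geq 1\:, \]
where all four coordinate derivatives are included. Let~$W \in X$ be the retarded solution of a normally hyperbolic system
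with source~$F \in X$. The usual energy inequality bounds the derivatives of~$W$ up to order~$k$ at time~$t$ by the time integral of
those of~$F$ up to order~$k-1$. By Young's inequality it follows that
\beq \label{energy}
\|W\|_{k, \lambda} \leq \frac{c_k}{\lambda}\: \|F\|_{k-1, \lambda} \qquad (k \geq 1)\:.
\eeq
Here and below,~$c_k$ denotes constants which do not depend on~$\lambda$.

\begin{Lemma}[{\bf{Outgoing waves}}] \label{lemmaout}
For every section~$W \in X$ of~$E^*$ there is a smooth section~$\Phi(s,x)$ on~$\R \times \{t \leq t_1\}$,
vanishing for~$s$ outside a compact subset of~$(-\eps, \eps)$, with the following properties:
\begin{itemize}
\item[(a)] $P \Phi(s,.) = 0$, and the Cauchy data of~$\Phi(s,.)$ at~$t=t_1$ are supported in~$D$.
\item[(b)] $\Phi(u(x), x) = W(x)$ for~$x \in \T'$.
\item[(c)] $\Phi(s,x) = 0$ if~$x \notin D$ and~$s \leq u(x)$.
\end{itemize}
\end{Lemma}
\begin{proof} Set~$W^{(0)} = W$ and solve~$L W^{(k+1)} = -P W^{(k)}$ in~$X$. By Borel's lemma there is a smooth~$\hat{\Phi}(s,x)$,
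supported in~$x \in D$ and in a compact subset of~$|s|<\eps$, with the Taylor series~$\sum_k W^{(k)} (u-s)^k/k!$ at~$s=u(x)$.
As before, the two sections~$F_\pm = \theta(\pm(u-s))\, P \hat{\Phi}$ are smooth. Let~$\Phi_+$ be the retarded solution
of~$P \Phi_+ = F_+$. Let~$\Phi_-$ solve~$P \Phi_- = F_-$ with zero Cauchy data at~$t=t_1$. We put
\[ \Phi = \hat{\Phi} - \Phi_+ - \Phi_- \:. \]
The sections~$\hat{\Phi}$ and~$\Phi_+$ are supported in~$D$, which gives~(a).
By~\eqref{monotone},~$\Phi_+(s,x)$ vanishes for~$s>u(x)$, and~$\Phi_-(s,x)$ vanishes for~$s<u(x)$.
By continuity both vanish at~$s=u(x)$. This gives~(b) and~(c).
\end{proof}

Given~$W_1, \ldots, W_{12} \in X$ and corresponding~$\Phi_l$, we define
\beq \label{rhodef}
\rho(y,x) = \sum_l \Big( a_l(y) \otimes \Phi_l(u(y), x) + \int_{-\infty}^{u(y)} b_l(s,y) \otimes \Phi_l(s,x)\: ds \Big) \:.
\eeq
By Lemmas~\ref{lemmain} and~\ref{lemmaout}, this is a smooth bisolution for times in~$(-\frac{1}{4}, t_1]$.
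We extend it to~$M \times M$ by solving the Cauchy problem in both variables. Its Cauchy data on~$\Sigma_0 \times \Sigma_0$
are supported in the compact set
\beq \label{datasupp}
\big( J^+(q(-\eps)) \cap \Sigma_0 \big) \times \big( J^-(D) \cap \Sigma_0 \big) \:.
\eeq

\begin{Lemma} \label{lemmaflat}
The kernel~$\rho$ vanishes to infinite order at~$(x,x)$ for all~$x \in M^+ \setminus J^+(D)$.
\end{Lemma}
\begin{proof} Let~$x \in \mathcal{S} \setminus D$ with~$t(x) \leq t_1$. If~$y \in I^-(x) \cap \mathcal{S}$, then~$u(y) \leq u(x)$, so
that~$\rho(y,x) = 0$ by Lemma~\ref{lemmaout}~(c). As the set of such pairs has interior points arbitrarily close to~$(x,x)$, the claim follows.
If~$t(x)>t_1$ and~$x \notin J^+(D)$, then~$\rho(.,x)$ vanishes by Lemma~\ref{lemmaout}~(a).
\end{proof}

\subsection{Computation of the Moments}
The next lemma is the main step. Its hypothesis means that~$\nabla u$ is an eigenvector of~$C$.

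\begin{Lemma} \label{lemmakey}
Let~$C \in X$ be symmetric and trace-free with~$C_{vv} = C_{vA} = 0$. Then the~$W_l$ can be chosen such that
\[ C[\rho] = C + \K C \qquad \text{on~$\{0 \leq t \leq t_1\}$}\:, \]
where~$\K C \in X$ depends linearly on~$C$ and satisfies
\beq \label{Kest}
\| \K C \|_{k, \lambda} \leq \frac{c_k}{\lambda}\: \|C\|_{k, \lambda} \qquad \text{for all~$k \geq 1$ and~$\lambda \geq 1$}\:.
\eeq
\end{Lemma}
\begin{proof} At first, let the~$W_l$ be arbitrary. For~$x,y \in \T'$ we decompose~$\rho = \rho' + \rho''$, where
\[ \rho''(y,x) = \sum_l \int_{-\infty}^{u(x)} b_l(s,y) \otimes \Phi_l(s,x)\: ds \:. \]
By Lemma~\ref{lemmaout}~(c) and Lemma~\ref{lemmaflat}, the $y$-derivatives of~$\rho'$ and~$\rho''$ on the diagonal belong to~$X$.

{\em{Step 1: The tail~$\rho''$.}} For~$|s| \leq \eps$ we expand~$b_l(s,y) = \sum_{n \in \Z} e^{ins}\, b_{l,n}(y)$ in a Fourier series,
after cutting off in~$s$. All derivatives of~$b_{l,n}$ decay on~$D$ faster than any power of~$n$. Then
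\[ \partial_y^\alpha \rho'' \,\big|_{y=x} = \sum_{l,n} \partial^\alpha b_{l,n} \otimes \Xi_{l,n} \qquad \text{with} \qquad
\Xi_{l,n}(x) = \int_{-\infty}^{u(x)} e^{ins}\, \Phi_l(s,x)\: ds \:. \]
We have~$\Xi_{l,n} \in X$, and by~\eqref{P2},
\[ P\, \Xi_{l,n} = e^{inu}\, L W_l \:. \]
Thus~$\Xi_{l,n}$ is the retarded solution of this equation. In particular it is linear in~$W_l$,
whatever choices were made in Borel's lemma. From~\eqref{energy} we get
$\|\Xi_{l,n}\|_{k, \lambda} \leq c_k\, (1+|n|)^{k}\, \lambda^{-1} \|W_l\|_{k, \lambda}$. Summing over~$n$, we conclude that
\beq \label{tail}
\big\| C[\rho''] \big\|_{k, \lambda} \leq \frac{c_k}{\lambda}\: \sum_l \|W_l\|_{k, \lambda} \:.
\eeq

{\em{Step 2: Equations for the front~$\rho'$.}} Using the frame~$e_i$ and its dual, we regard~$\rho'$ as a matrix.
We denote its coordinate derivatives with respect to~$y$, taken at~$y=x$, by~$\mu$, $\mu_a$, $\mu_{ab}$, and so on.
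If~$u(y) = u(x)$, then~$\rho'(y,x) = \sum_l a_l(y) \otimes W_l(x)$, which is an arbitrary polynomial of degree two in~$z(y)$ and does not depend on~$v(y)$. Hence
\beq \label{muv}
\mu_v = \mu_{vA} = \mu_{vv} = 0 \:,
\eeq
and
\beq \label{Wmu}
(W_l) \longmapsto (\mu, \mu_A, \mu_{AB}) \qquad \text{is a smooth, pointwise linear isomorphism.}
\eeq
By Lemma~\ref{lemmain},~$P_y \rho' = -P_y \rho''$ vanishes for~$u(y) \geq u(x)$, and therefore to infinite order on the diagonal.
By~\eqref{P2},
\beq \label{Px}
P_x \rho' = -P_x \rho'' = -\sum_l b_l(u(x), y) \otimes (L W_l)(x) \:.
\eeq
In view of~\eqref{guu} and~\eqref{muv}, the equation~$P_y \rho' = 0$ on the diagonal reads
\beq \label{muuv}
2 g^{uv} \mu_{uv} + g^{AB} \mu_{AB} = \text{pointwise linear in~$(\mu, \mu_u, \mu_A)$}\:.
\eeq
Now let~$\beta$ be the empty index or one of the indices~$u$, $A$. We apply~$\partial_y^\beta$ to~\eqref{Px} and restrict to the diagonal,
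where~$\partial_x$ equals the total derivative minus~$\partial_y$. The principal part gives
$g^{ab} (\partial_a \partial_b \mu_\beta - 2 \partial_a \mu_{\beta b} + \mu_{\beta a b})$.
We eliminate the last term with the relation~$\partial_y^\beta P_y \rho' = 0$. The result is
\beq \label{system}
g^{ab}\, \partial_a \partial_b \mu_\beta - 2 g^{ab}\, \partial_a \mu_{\beta b} = r_\beta + \sigma_\beta(W, \partial W) \:.
\eeq
Here~$\sigma_\beta$ comes from the right side of~\eqref{Px}, and~$r_\beta$ is linear in~$\partial \mu_\beta$ and in the~$\mu_\alpha$
with~$|\alpha| \leq |\beta|+1$. The coefficients are smooth and independent of the~$W_l$. For~$\beta=A$, the second moments
enter~$r_A$ only as~$(\partial_A g^{ab})\, \mu_{ab}$ and through~$\mu_{aA}$. As~$g^{uu}$ vanishes identically,
\beq \label{nouu}
\text{$r_A$ does not involve~$\mu_{uu}$}\:.
\eeq

{\em{Step 3: Choice of the~$W_l$.}} We look for a solution~$\hat{\mu}$ of~\eqref{muv}, \eqref{muuv} and~\eqref{system} with
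\[ \hat{\mu}_{AB} = C_{AB} \:, \qquad \hat{\mu}_{uA} = C_{uA} \:, \qquad \hat{\mu}_{uu} = C_{uu} \:. \]
We express~$\hat{\mu}_{uv}$ by~\eqref{muuv} and~$W$ by~\eqref{Wmu}. Then~\eqref{system} becomes a normally hyperbolic system
for~$(\hat{\mu}, \hat{\mu}_u, \hat{\mu}_A)$, whose source is a linear expression of first order in~$C$.
We cut off its lower order coefficients away from~$D$ and take the retarded solution. It lies in~$X$, and by~\eqref{energy},
\beq \label{small}
\big\| (\hat{\mu}, \hat{\mu}_u, \hat{\mu}_A) \big\|_{k, \lambda} \leq \frac{c_k}{\lambda}\: \|C\|_{k, \lambda} \:.
\eeq
We now define the~$W_l$ by~\eqref{Wmu} from~$(\hat{\mu}, \hat{\mu}_A, \hat{\mu}_{AB})$. They are linear in~$C$ and
satisfy~$\|W_l\|_{k, \lambda} \leq c_k \|C\|_{k, \lambda}$.

{\em{Step 4: The actual moments agree with~$\hat{\mu}$.}} The difference~$d = \mu - \hat{\mu} \in X$ satisfies~\eqref{muuv}
and~\eqref{system} with~$\sigma_\beta=0$. By construction, its only possibly non-zero components are~$d_u$, $d_{uv}$, $d_{uA}$ and~$d_{uu}$.
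By~\eqref{guu}, the equation~\eqref{system} for the empty index is a homogeneous linear ODE for~$d_u$ along~$\partial_v$.
Hence~$d_u=0$. Then~\eqref{muuv} gives~$d_{uv}=0$. By~\eqref{nouu}, the equations for~$\beta=A$ are now homogeneous ODEs for~$(d_{u1}, d_{u2})$,
so that these components vanish. Finally, the equation for~$\beta=u$ gives~$d_{uu}=0$ in the same way.

Since~$C$ is trace-free, it follows from~\eqref{muuv} that~$\mu_{ab} - C_{ab}$ is pointwise linear in~$(\mu, \mu_a)$.
The same is true for the difference of the covariant and the coordinate derivatives. Therefore~$C[\rho'] - C$ is
pointwise linear in~$(\mu, \mu_u, \mu_A)$. Combining~\eqref{small} with~\eqref{tail} proves~\eqref{Kest}.
\end{proof}

\subsection{The Local Construction}
We now combine two directions of incidence.

\begin{Lemma} \label{lemmalocal}
Let~$t(p)>0$, and let~$O \subset \Sigma_{-1}$ be an open set which contains two boundary points of~$Z_p$.
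Then there are a neighborhood~$U \subset \{t>0\}$ of~$p$ and a time~$t_1 > \sup_U t$ with the following property.
For every smooth, symmetric, trace-free~$C$ with compact support in~$U$, there is a bisolution~$\rho$ such that
\begin{itemize}
\item[(i)] $C[\rho] = C$ on~$\{0 \leq t \leq t_1\}$,
\item[(ii)] $\rho$ vanishes to infinite order at~$(x,x)$ for all~$x \in M^+ \setminus J^+(\supp C)$,
\item[(iii)] the Cauchy data of~$\rho$ have compact support in~$(I^+(O) \cap \Sigma_0) \times \Sigma_0$.
\end{itemize}
\end{Lemma}
\begin{proof} We carry out the construction of Section~\ref{secfront} for both boundary points. The two geodesics are different,
so that the null vectors~$n_1 = \nabla u_1$ and~$n_2 = \nabla u_2$ are linearly independent near~$p$.
Since~$q_i(0) \in I^+(O)$, we may choose~$\eps$ so small that~$q_i(-\eps) \in I^+(O)$.
We choose~$U$ and~$t_1$ such that~$J^+(\overline{U}) \cap \{t \leq t_1\}$ lies in both tubes~$\T'_i$
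and in the region where the~$n_i$ are independent. We set~$D = J^+(\supp C) \cap \{t \leq t_1\}$.

Complete~$n_1, n_2$ to a frame by vectors~$f_1, f_2$ orthogonal to both. Every symmetric trace-free~$\tilde{C} \in X$ splits
as~$\tilde{C}_1 + \tilde{C}_2$, where~$\tilde{C}_2$ consists of the components~$\tilde{C}(n_1, n_1)$ and~$\tilde{C}(n_1, f_A)$,
and~$\tilde{C}_1$ of all the others. Both parts are trace-free, and~$n_i$ is an eigenvector of~$\tilde{C}_i$.
We apply Lemma~\ref{lemmakey} to~$\tilde{C}_i$ in the $i$-th tube and add the two bisolutions. This gives
a bisolution with~$C[\rho] = \tilde{C} + \K \tilde{C}$ on~$\{0 \leq t \leq t_1\}$, where~$\K$ is now a linear operator on all symmetric trace-free tensors in~$X$
which satisfies~\eqref{Kest}.

For each~$k$ we take~$\lambda \geq 2 c_k$. Then the series~$\tilde{C} = \sum_{n \geq 0} (-\K)^n C$ converges in the norm~$\|.\|_{k, \lambda}$,
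which is equivalent to the $H^k$-norm. The series itself depends neither on~$k$ nor on~$\lambda$. Hence~$\tilde{C} \in X$
and~$\tilde{C} + \K \tilde{C} = C$, proving~(i). Properties~(ii) and~(iii) follow from Lemma~\ref{lemmaflat} and~\eqref{datasupp}.
\end{proof}

\subsection{Iteration in Time}
\begin{proof}[Proof of Proposition~\ref{prpC}]
Let~$K \subset M^+$ be a compact set of points which have a horizon. We first construct a bisolution with~$C[\rho] = C$ on~$K$.
The set~$K' = K \cap J^+(\supp C)$ is compact and lies in~$\{t>0\}$. For~$p \in K'$, the set~$Z_p$ has interior points
and a non-empty open complement. A connected three-manifold remains connected when a point is removed.
Therefore~$Z_p$ has at least two boundary points, and Lemma~\ref{lemmalocal} applies with~$O = \Sigma_{-1}$.

We cover~$K'$ by finitely many of the resulting neighborhoods~$U_i$, with times~$t_1^i$, and choose~$\zeta_i \in C^\infty_0(U_i)$
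with~$\sum_i \zeta_i = 1$ on~$K'$. Set
\[ \tau = \min_i \Big( t_1^i - \sup_{U_i} t \Big) > 0 \:. \]
Suppose that~$C'$ is supported in~$J^+(\supp C)$ and vanishes on~$K \cap \{t<s\}$. For each~$i$ such that~$U_i$ meets~$\{t \geq s\}$,
let~$\rho_i$ be the bisolution of Lemma~\ref{lemmalocal} for~$\zeta_i C'$. For these indices~$t_1^i \geq s + \tau$,
whereas for the other indices~$\zeta_i C'$ vanishes on~$K$. Hence~$C' - \sum_i C[\rho_i]$ vanishes on~$K \cap \{t < s+\tau\}$.
By~(ii), its restriction to~$M^+$ is again supported in~$J^+(\supp C)$. Starting with~$C'=C$ and~$s=0$, after finitely many steps we obtain
a bisolution~$\rho$ with~$C[\rho] = C$ on~$K$ which has the properties~(ii) and~(iii).

In case~(A) we take~$K = J^-(K_1) \cap M^+$. The Cauchy data of~$\rho$ are compactly supported and vanish to infinite order on the diagonal.
Lemma~\ref{lemmadecomp} decomposes them into products with disjoint supports. Solving the Cauchy problem for
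each factor gives~$\chi_j$ and~$\overline{\varphi}_j$.

In case~(B) we exhaust~$\Sigma_{-1}$ by compact sets~$\Omega_1, \Omega_2, \ldots$, each contained in the interior of the next,
whose complements have no relatively compact components. We set~$\Omega_{-1} = \Omega_0 = \emptyset$ and~$K^n = K_{\Omega_n}$.
The compact sets~$K^n$ exhaust~$M^+$, and~$K^{n-1}$ lies in the interior of~$K^n$ relative to~$M^+$.
Starting from~$C_0 = C$, we construct bisolutions~$\rho_n$ and remainders~$C_{n+1} = C_n - C[\rho_n]$ such that~$C_n$ vanishes on~$K^n$.

Given~$C_n$, we apply the above procedure with~$K = K^{n+1}$. The set~$J^+(\supp C_n)$ is disjoint from~$K^{n-1}$.
Thus for~$p \in K'$, some component of~$O_n := \Sigma_{-1} \setminus \Omega_{n-1}$ contains interior points of~$Z_p$. This component is not
relatively compact, so it is not contained in~$Z_p$. Consequently it contains two boundary points of~$Z_p$, and we may use~$O=O_n$
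in Lemma~\ref{lemmalocal}. Lemma~\ref{lemmadecomp} then gives~$\rho_n = \sum_j \chi_{n,j} \otimes \overline{\varphi}_{n,j}$,
where the data of~$\chi_{n,j}$ are supported in~$I^+(O_n)$ and thus vanish on~$K^{n-1} \cap \Sigma_0$.
We multiply the~$\chi_{n,j}$ by a large constant and divide the~$\varphi_{n,j}$ by the same constant, so that the squared $C^n$-norms
of the data of the~$\varphi_{n,j}$ sum to at most~$2^{-n}$. On each compact subset of~$\Sigma_0$, only finitely many~$n$
contribute non-zero data~$\chi_{n,j}$. Hence both families are summable, and~$\rho = \sum_n \rho_n$ satisfies~$C[\rho] = C$ on~$M^+$.
\end{proof}

\section{Existence of Solutions with Prescribed Metric} \label{sec5}
\subsection{Prescribing the Energy-Momentum Tensor}
We first show that energy-momentum conservation is the only restriction on the right side of the Einstein equations.

\begin{Thm} \label{ThmS}
Assume~{\rm{(A)}} or~{\rm{(B)}}. Let~$S$ be a smooth, real, symmetric, divergence free tensor field with support in~$\{t>0\}$.
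Then there is a summable sequence~$(\Psi_j)$ of solutions of the Dirac equation on~$M$ with
\[ \sum_j T[\Psi_j] = S \qquad \text{on~$\U$}\:. \]
The Cauchy data on~$\Sigma_0$ are compactly supported (in one compact set in case~{\rm{(A)}}), and
\beq \label{pairs}
T[\Psi_{2j-1}] + T[\Psi_{2j}] = 0 \qquad \text{on~$\Sigma_0$, for every~$j$}\:.
\eeq
\end{Thm}
\begin{proof} We begin with the trace. Let~$f$ be the retarded solution of
\[ (\Box + 4 m^2)\, f = m \tr S \:, \]
and set~$\hat{Q} = f \,\mathrm{id}_E$ and~$\hat{Q}_a = \frac{1}{2} (\nabla_a f)\, \mathrm{id}_E$. The first equation in~\eqref{momeq} is then satisfied.
The second has the form~$\nabla^a C_{ab} = F_b$, where~$F$ is known and supported in~$J^+(\supp S)$.
To solve it we make the trace-free ansatz
\[ C_{ab} = \nu_a Y_b + \nu_b Y_a - \tfrac{1}{2}\, g_{ab}\, \nu^c Y_c \:, \]
where~$\nu$ is the future unit normal of the slices. In an orthonormal frame with~$e_0 = \nu$, after multiplying the spatial equations by two,
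the principal part is
\[ \tfrac{3}{2}\, \partial_0 Y_0 - \sum\nolimits_i \partial_i Y_i \:, \qquad 2\, \partial_0 Y_i - \partial_i Y_0 \:. \]
This system is symmetric hyperbolic with speeds at most~$1/\sqrt{3}$. Hence it has a solution supported in~$J^+(\supp S)$.

We apply Proposition~\ref{prpC} to this~$C$. Each term~$\chi_j \otimes \overline{\varphi}_j$ vanishes near the diagonal of~$\Sigma_0$,
so that~$Q$ and~$Q_a$ have zero Cauchy data. The set~$\U$ contains the causal past in~$M^+$ of each of its points.
Thus uniqueness for~\eqref{momeq} gives~$Q = \hat{Q}$ and~$Q_a = \hat{Q}_a$ on~$\U$.
Likewise, all moments vanish on~$M^+ \setminus J^+(\supp S)$. By Lemma~\ref{lemmaT}, the corresponding tensor~$\Theta$
vanishes there too, and on~$\U$ we have
\[ \tr \Theta = 4 m f + \frac{1}{m}\, \Box f = \tr S \:. \]

Therefore the tensor~$S' = S - \Theta$ on~$M^+$ is supported in~$\{t>0\}$, and on~$\U$ it is trace-free and divergence free.
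We apply Proposition~\ref{prpC} a second time, with~$C$ equal to the trace-free part of~$-\frac{m}{4}\, S'\, \mathrm{id}_E$.
Now the system~\eqref{momeq} has no source on~$\U$, so that the new moments~$Q$ and~$Q_a$ vanish there.
By~\eqref{TC}, the new tensor~$\Theta$ equals~$S'$ on~$\U$.

We have written~$S$ on~$\U$ as a sum of terms~$T(\Psi', \Psi)$. By~\eqref{polar}, each is the energy-momentum tensor of a pair of solutions.
Since the operators in~\eqref{lift} are local,~$\Psi$ and~$\Psi'$ have disjoint supports near~$\Sigma_0$. This gives~\eqref{pairs}.
\end{proof}

\subsection{Deformation of the Metric in the Past}
Theorem~\ref{ThmS} requires that~$S$ vanishes initially. This can be arranged by changing the metric at earlier times.

\begin{Lemma} \label{lemmadeform}
There is a Lorentzian metric~$g'$ on~$M$ which equals~$g$ for~$|t| \geq 1$, is Ricci flat for~$|t| \leq 1/2$, and whose causal vectors
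are causal for~$g$. Its $t$-lines are timelike, and the~$\Sigma_t$ are spacelike Cauchy surfaces.
\end{Lemma}
\begin{proof} It suffices to find a Ricci flat metric~$g_0$ on~$[-1,1] \times \Sigma$ with timelike $t$-lines and spacelike slices,
whose causal vectors are causal for~$g$. Indeed, a convex combination of~$g_0$ and~$g$ with time-dependent coefficients again has timelike $t$-lines and spacelike slices.
It is therefore Lorentzian, and its causal vectors are causal for~$g_0$ or for~$g$. In particular, the~$\Sigma_t$ remain Cauchy surfaces.

If~$\Sigma$ is compact, it carries a metric~$h$ of scalar curvature~$-6$ (see~\cite{aubin}).
As observed in~\cite{witt}, taking~$h$ also as the second fundamental form solves the vacuum constraints.
In Gaussian coordinates the vacuum development reads~$d\tau^2 - h_\tau$ for small~$|\tau|$. We set~$g_0 = \sigma^2 dt^2 - h_{\sigma t}$
with a sufficiently small constant~$\sigma>0$.

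If~$\Sigma$ is non-compact, then, being orientable, it can be immersed in~$\R^3$ (see~\cite{whitehead}). Let~$h$ be the induced flat metric.
For a positive function~$\sigma$ on~$\Sigma$ with~$|d \sigma|_h \leq 1/2$, the metric
\[ g_0 = \big( d(\sigma t) \big)^2 - h \]
is a pull-back of the Minkowski metric. Its $t$-lines are timelike, its slices are spacelike, and its causal vectors~$(\dot{t}, \dot{x})$
satisfy~$|\dot{x}|_h \leq 2 \sigma |\dot{t}|$. Using a partition of unity with small coefficients, we can choose~$\sigma$ below any given positive continuous function.
Thus we can arrange that these vectors are timelike for~$g$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{Thmlocal} and~\ref{Thmglobal}]
In the setting of Theorem~\ref{Thmlocal}, there are a compact neighborhood~$K_1 \subset \{t>0\}$ of~$K$ and~$\eps>0$
such that no point of~$K_1$ has~$\Sigma_{-\eps}$ in its causal past. For non-compact~$\Sigma$ this is automatic.
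For compact~$\Sigma$ it follows from~\eqref{horizon}, because the causal relation is closed.
In the setting of Theorem~\ref{Thmglobal} we take~$\eps=1$.

We reparametrize~$t$ such that the times~$-\eps$ and~$0$ become~$-1$ and~$1$, and we replace~$g$ by the metric~$g'$ of Lemma~\ref{lemmadeform}.
As the light cones have not become wider, in the first setting we are in case~(A), with~$K \subset \U$.
In the second setting we are in case~(B). Namely, following the $t$-lines, one sees that~$K_\Omega$ is contained in the union of~$[0,1] \times \Omega$
and the future domain of dependence of~$\{1\} \times \Omega$.

Let~$S$ be the Einstein tensor of~$g'$ divided by~$8 \pi \kappa$ for~$t \geq 0$, and zero for~$t \leq 0$. This tensor is smooth,
divergence free and supported in~$\{t \geq 1/2\}$. Theorem~\ref{ThmS} gives a solution of the ED equations on~$\U$ with the metric~$g'$.
We restrict it to~$\{t>1\}$, where~$g'=g$.
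\end{proof}

\section{Solutions with a Finite Number of Particles} \label{sec6}
\begin{proof}[Proof of Theorem~\ref{Thmfinite}]
Let~$(g', (\Psi_j))$ be the solution on~$\U$ just constructed. If~$g$ is Ricci flat for small~$|t|$, no deformation is needed.
In this case we only rescale time so that~$-\eps$ becomes~$-1$, and we keep~$g'=g$ and the surface~$\Sigma_0$.

In Appendix~\ref{appB} we reduce the ED equations, in the wave gauge relative to~$g'$, to a system of the form
\beq \label{quasi}
\tilde{g}^{ab}\, \partial_a \partial_b \mathbf{u} = F(x, \mathbf{u}, \partial \mathbf{u}) \qquad \text{for} \qquad \mathbf{u} = \big( \tilde{g}, (\Psi_j) \big) \:.
\eeq
We regard~$(\Psi_j)$ as one spinor with values in~$\ell^2$. The function~$F$ is polynomial in this spinor and its derivatives, and the index~$j$ is
only summed over in sesquilinear expressions. Hence~$F$ is smooth on an open subset of a Hilbert space. By summability, our solution is a smooth solution of~\eqref{quasi}.

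We use the Cauchy stability of such systems (see~\cite{HKM} and~\cite[Chapters~9 and~15]{ringstrom}) in the following form.
Let a smooth solution be given on a neighborhood in~$M^+$ of the compact set~$J^-(K) \cap M^+$. If smooth Cauchy data converge
to its data in~$C^\infty$ near~$J^-(K) \cap \Sigma_0$, then the corresponding solutions eventually exist on a common neighborhood of this set,
and they converge there in~$C^\infty$. The proof uses only energy estimates and the Sobolev and Moser inequalities.
These hold with the same constants for functions with values in a Hilbert space.

For even~$N$, we keep the Cauchy data of~$g'$ and of~$\Psi_1, \ldots, \Psi_N$, and we replace the data of the other wave functions by zero.
These data converge to the original ones as~$N \rightarrow \infty$. The equation for each~$\Psi_j$ is linear and homogeneous in~$\Psi_j$, so
the wave functions with~$j>N$ remain zero. Thus for large~$N$ we get solutions of~\eqref{quasi} with~$N$ wave functions
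whose metrics converge to~$g$ in~$C^\infty(K)$.

By~\eqref{pairs}, the total energy-momentum tensor of the truncated data vanishes on~$\Sigma_0$. As~$g'$ is Ricci flat there, the Einstein constraints hold exactly.
Moreover, the gauge condition and the Dirac equation hold on~$\Sigma_0$. By Lemma~\ref{lemmareduce}, we have obtained solutions of the ED equations.
\end{proof}

\section{Examples and Discussion} \label{sec7}
\subsection{The Examples}
\begin{proof}[Proof of Corollary~\ref{Corex}]
(a) We extend~$R$ to a smooth positive function on~$\R$. The past of a point at time~$t$ meets~$\Sigma_{t_0}$ in a ball of comoving
radius~$\int_{t_0}^t dt/R$. In the closed case this radius is less than~$\pi$ for all~$t \leq t_*$ if~$t_0<0$ is close to zero. Hence Theorem~\ref{Thmlocal} applies
to~$K = [0,t_*] \times S^3$ after a shift in time. In the flat and open cases the radius is unbounded, so that Theorem~\ref{Thmglobal} applies.

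(b) We multiply the Minkowski metric by~$e^{2f}$, where~$f \in C^\infty_0(\{t>0\})$ equals~$-2(t-1)$ near the sphere~$\{t=1, r=1\}$.
The null expansions of this sphere are positive multiples of~$(\partial_t \pm \partial_r)(f + \log r) = -2 \pm 1$. Hence it is trapped.
Every future directed causal geodesic leaves the support of~$f$ for good and then continues as a straight line. So it is future complete.
The causal structure is that of Minkowski space, and Theorem~\ref{Thmglobal} applies.

(c) This metric is ultrastatic with complete slices, so Theorem~\ref{Thmglobal} applies again.
The last two statements follow from Theorem~\ref{Thmfinite}.
\end{proof}

\subsection{The Normalization of the Wave Functions}
In a Hartree-Fock state, as used in~\cite{FH}, the wave functions are orthonormal on a Cauchy surface.
For non-compact~$\Sigma$ this can be arranged in Theorem~\ref{Thmfinite} if the gravitational constant is large enough, the threshold being independent of~$k$ and~$\delta$.
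Indeed, the sum~$\mathcal{N} = \sum_j \|\Psi_j\|^2_{L^2(\Sigma_0)}$ over the exact solution is finite. For~$\kappa' \geq \kappa \mathcal{N}$,
the functions~$\sqrt{\kappa/\kappa'}\, \Psi_j$ with~$j \leq N$ solve the ED equations with the constant~$\kappa'$, and their Gram matrix is bounded by one.
A unitary transformation diagonalizes this matrix and leaves the total energy-momentum tensor unchanged.
We then add to each initial wave function a self-conjugate spinor~$\xi = \xi^c$ which raises its norm to one.
We choose the supports of these spinors to be disjoint from each other, from those of the original data and from the past of~$K$.
Since~$T[\xi] = T[\xi^c] = -T[\xi]$, the constraints are not affected, and the solution near~$K$ does not change.
By the scaling symmetry of the ED equations, increasing~$\kappa$ is equivalent to shrinking the metric while increasing~$m$ in inverse proportion.

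\subsection{Limitations} \label{secdiscuss}
We do not prove that the wave functions can be chosen orthonormal for a prescribed~$\kappa$. We have no bound on~$N$, and the results
say nothing about a fixed number of particles or about generic data. In Theorem~\ref{Thmglobal}, the total amount of matter may be infinite.
The wave functions need not share the symmetries of the metric. The mass must be non-zero, because for~$m=0$ the ED equations force the scalar curvature to vanish.
We do not know whether the condition~\eqref{horizon} can be removed in Theorem~\ref{Thmfinite}.

Finally, the identity~\eqref{polar} relies on wave functions of both signs of the energy. Thus our results do not
conflict with the evidence in~\cite{weinbaum} against wormholes supported by positive frequency solutions, and they make no statement about the
quantized Dirac field. They do show that any restriction on the geometry of the space-times considered here must come from input beyond the
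equations~\eqref{ED}, such as a bound on the number of particles, the Pauli principle or the Dirac sea.

\appendix
\section{Decomposition of a Kernel into Products} \label{appA}
The Cauchy data of a bisolution form a smooth section of~$(E \oplus E) \boxtimes (E^* \oplus E^*)$ over~$\Sigma_0 \times \Sigma_0$.
We apply the following lemma to it.

\begin{Lemma} \label{lemmadecomp}
Let~$\mathcal{R}(y,x)$ be a smooth kernel with compact support in~$O' \times \Sigma_0$, where~$O'$ is open. Assume that~$\mathcal{R}$ vanishes to
infinite order on the diagonal. Then~$\mathcal{R} = \sum_j \xi_j \otimes \xi'_j$, where~$\xi_j$ and~$\xi'_j$ have disjoint supports
in a fixed compact set,~$\supp \xi_j \subset O'$, and
\[ \sum_j \big( \|\xi_j\|_{C^k}^2 + \|\xi'_j\|_{C^k}^2 \big) < \infty \qquad \text{for all~$k$}\:. \]
\end{Lemma}
\begin{proof} We use a Whitney partition of unity on the complement of the diagonal, subordinate to finitely many charts and trivializations.
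It decomposes~$\mathcal{R}$ into pieces labeled by a generation~$n \in \mathbb{N}$, with~$O(2^{6n})$ pieces in generation~$n$.
Each piece is supported in a product of two cubes of size comparable to~$2^{-n}$, whose doubles are disjoint and have distance~$O(2^{-n})$.
Since~$\mathcal{R}$ vanishes to infinite order, all $C^k$-norms of the pieces decay faster than any power of~$2^{-n}$.

We expand the components of each piece in a Fourier series on the product of the doubled cubes, with frequencies indexed by~$\omega, \omega' \in \Z^3$,
and we multiply each exponential by a cutoff function which is supported in the doubled cube and equals one on the original cube.
The coefficients decay faster than any power of~$2^n (1+|\omega|+|\omega'|)$, whereas the $C^k$-norms of the factors grow at most polynomially in this quantity.
Giving each factor a square root of the coefficient, we obtain the required bound. Finally, we multiply all the~$\xi_j$ by a fixed function in~$C^\infty_0(O')$
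which equals one on the projection of~$\supp \mathcal{R}$.
\end{proof}

\section{The Reduced Einstein-Dirac Equations} \label{appB}
For other treatments of the Cauchy problem see~\cite{MN, LMZ}. We need a version which is uniform in the number of particles.
Let~$\tilde{g}$ be a metric close to~$g'$. We identify their spinor bundles by a pointwise choice of orthonormal frames
depending smoothly on~$\tilde{g}$, as in~\cite{BG}. In this appendix,~$\gamma^a$, $\nabla$, $\D$ and~$T = \sum_j T[\Psi_j]$ refer to~$\tilde{g}$. We set
\[ H^c = \tilde{g}^{ab} \big( \Gamma^c_{ab}[\tilde{g}] - \Gamma^c_{ab}[g'] \big) \:, \qquad \D_H = \D + \frac{i}{4}\, H_a \gamma^a \:, \]
and consider the system
\beq \label{reduced}
\mathrm{Ric}_{ab} - \nabla_{(a} H_{b)} = 8 \pi \kappa \Big( T_{ab} - \frac{1}{2}\, \tilde{g}_{ab} \tr T \Big) \:, \qquad
\big( \D_H^2 - m^2 \big) \Psi_j = 0 \:.
\eeq

\begin{Lemma} \label{lemmareduce}
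The system~\eqref{reduced} is equivalent to a system of the form~\eqref{quasi}.
If the Einstein constraints, the condition~$H=0$ and the Dirac equation hold on~$\Sigma_0$, then every solution
of~\eqref{reduced} solves~\eqref{ED} in the domain of dependence of the data.
\end{Lemma}
\begin{proof} The first equation is the usual wave gauge reduction, with principal part~$-\frac{1}{2}\, \tilde{g}^{cd} \partial_c \partial_d \tilde{g}_{ab}$.
We claim that second derivatives of~$\tilde{g}$ enter~$\D_H^2 \Psi$ only through the same combination. Substituting the first equation into the second then gives~\eqref{quasi}.

These second derivatives enter linearly, with coefficients which involve no derivatives of~$\tilde{g}$. Thus it suffices to work at one point, in coordinates
where~$\tilde{g} = \eta + h$ with~$\eta$ the Minkowski metric and~$h=0$ at that point, and to first order in~$h$.
Changing the frame by a Lorentz transformation which depends on~$x$ and~$\tilde{g}$ conjugates~$\D_H^2$. This only adds terms of the admissible form.
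Hence we may use the frame~$e_I = \partial_I - \frac{1}{2} h_I^a\, \partial_a$, for which the totally antisymmetric part of the connection vanishes to first order.
Up to terms without derivatives of~$h$,
\[ \D = i \gamma^I \Big( e_I + \frac{1}{2} \operatorname{div} e_I \Big) \:, \qquad
\operatorname{div} e_I = -\frac{1}{2}\, \partial_a h^a_I + \frac{1}{2}\, \partial_I \tr h \:, \qquad
H_I = \partial_a h^a_I - \frac{1}{2}\, \partial_I \tr h \:. \]
Therefore~$\D_H = i \gamma^I (e_I + \frac{1}{8}\, \partial_I \tr h)$. In its square, the only term with second derivatives
of~$h$ is~$-\frac{1}{8}\, \eta^{ab} \partial_a \partial_b \tr h$. This proves the claim.

For the second statement, the spinor~$Y_j = (\D_H - m) \Psi_j$ satisfies~$(\D_H + m) Y_j = 0$ and vanishes on~$\Sigma_0$. Hence it vanishes identically,
so that~$(\D - m) \Psi_j = -\frac{i}{4} H_a \gamma^a \Psi_j$. The divergence of~$T[\Psi]$ is linear in~$(\D-m) \Psi$ and its first derivatives.
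Thus~$\nabla^a T_{ab}$ is linear and homogeneous in~$H$ and~$\nabla H$. The contracted Bianchi identity now gives a homogeneous linear wave equation for~$H$.
As usual, the constraints and the first equation in~\eqref{reduced} imply that~$\nabla H = 0$ on~$\Sigma_0$. We conclude that~$H=0$.
\end{proof}

\end{document}
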